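\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}_{\infty}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\sgn}{sgn}
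\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Drinfeld cusp forms of arbitrary rank]{Isobaric sums and the smallest Hecke eigenvalue for Drinfeld cusp forms of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gezmi\c{s} and \"Ulkem found Drinfeld cusp forms of rank $r$ with Hecke eigenvalue $\pp^{1+q+\dots+q^{r-2}}$. We determine all cusp forms with this eigenvalue: their weights fill an arithmetic progression, and the multiplicity is one. We solve the same problem for each of the $r-1$ non-trivial standard Hecke operators at $\pp$, and we find exactly which powers of $\pp$ occur as eigenvalues. Our main tool is a lifting of pairs of cuspidal eigenforms of arbitrary ranks $r_1$ and $r_2$ to cuspidal eigenforms of rank $r_1+r_2$. It yields a digit condition under which a prescribed system of powers of $\pp$ is cuspidal, and we show that this condition is not always necessary.
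\end{abstract}
\maketitle

\section{Introduction}
Let $q$ be a power of a prime $p$, and put $A:=\FF_q[\theta]$ and $K:=\FF_q(\theta)$. We write $K_\infty:=\FF_q(\!(1/\theta)\!)$, with $|\theta|=q$, and $\CC$ for a completed algebraic closure of $K_\infty$. The letter $\pp$ always denotes a monic irreducible element of $A$. We fix an extension of the $\theta$-adic valuation to the algebraic closure of $K$, and call the valuation of an element its \textit{slope}. For $i\geq 1$, we set
\[
w_i:=1+q+\dots+q^{i-1}.
\]
For $1\leq m\leq q-1$, let $\cS^r_{k,m}$ be the space of Drinfeld cusp forms of weight $k$ and type $m$ for $\GL_r(A)$. It carries commuting Hecke operators $T_\pp^{[i]}$ for $0\leq i\leq r$, which sum over the superlattices with quotient $(A/\pp)^i$ (see \S2.2). By an \textit{eigenform} we mean a non-zero cusp form $f$ with $T_\pp^{[i]}f=a_i(f,\pp)f$ for all $\pp$ and $i$. We say that $f$ has \textit{exponents} $(n_1,\dots,n_r)$ if $a_i(f,\pp)=\pp^{n_1+\dots+n_i}$ for all $\pp$ and $i$.

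In rank two, Petrov \cite{Pet13} used $A$-expansions to construct eigenforms with exponents $(n_1,n_2)$ whenever $n_2-n_1$ is a positive multiple of $q-1$ and $n_2$ is divisible by a power of $p$ that is at least $n_1$. His special family has $n_1=1$. The smallest slopes in rank two were recently studied by de Vries \cite{dV26}.

In arbitrary rank, Hecke operators were introduced and studied by Basson, Breuer and Pink \cite{BBP24} and by Basson \cite{Bas14}. Gekeler \cite{Gek25} determined the action of all the $T_\pp^{[i]}$ on the coefficient forms and on his function $h_r$. B\"ockle, Gr\"af and Kaiser \cite{BGK25} computed slopes on harmonic cocycles for $\GL_3$. Our starting point is the work of Gezmi\c{s} and \"Ulkem \cite{GU25} on a determinant $\mathcal H_r(\zz,t)$ of twisted Eisenstein series. Their main theorem shows that, for $n\geq r-1$, its value at $t=\theta^{q^n}$ is a non-zero cusp form of weight $w_{r-1}+q^n$ and type $1$ satisfying
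\begin{equation}\label{E:GU}
T_\pp^{[r-1]}f=\pp^{1+q+\dots+q^{r-2}}f\quad\text{for all }\pp.
\end{equation}

Our first aim is to find all cuspidal solutions of \eqref{E:GU}, and of its analogue for every $T_\pp^{[i]}$. The answer, proved in \S5, is the following.

\begin{theorem}\label{T:main}
Let $r\geq 2$ and $1\leq i\leq r-1$.
\begin{itemize}
\item[(i)] Every eigenvalue of $T_\theta^{[i]}$ on $\cS^r_{k,m}$ has slope at least $mw_i$. For $a\in\ZZ$, a non-zero cusp form $f$ of rank $r$, type $m$ and some weight with $T_\pp^{[i]}f=\pp^af$ for all $\pp$ exists if and only if $a\in mw_i+(q-1)\ZZ_{\geq 0}$.
\item[(ii)] Let $\mathcal N^r_{k,i}\subseteq \cS^r_{k,1}$ be the sum of the generalized eigenspaces of $T_\theta^{[i]}$ of slope $w_i$. Then $T_\pp^{[i]}$ acts on $\mathcal N^r_{k,i}$ as the scalar $\pp^{w_i}$ for every $\pp$, and
\[
\dim\mathcal N^r_{k,i}=\#\Big\{(x_1,\dots,x_{r-i})\in\ZZ_{\geq 0}^{r-i}\ \Big|\ k=w_r+q^{i-1}\sum_{j=1}^{r-i}x_j(q^j-1)\Big\}.
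\]
\item[(iii)] In particular, \eqref{E:GU} has a non-zero cuspidal solution of weight $k$ if and only if
\[
k=w_r+q^{r-2}(q-1)x\quad\text{for some }x\in\ZZ_{\geq 0}.
\]
The solution is unique up to a scalar. It is an eigenform of type $1$ with exponents $(1,q,\dots,q^{r-2},k-w_{r-1})$.
\end{itemize}
\end{theorem}

The forms of \cite{GU25} are the members $x=(q^{n-r+2}-q)/(q-1)$ of the family in (iii). They are therefore eigenforms for all Hecke operators, and each is characterized up to a scalar by its weight and its slope at the single prime $\theta$.

The existence statements above are instances of a general construction. Let $f_1,f_2$ be eigenforms of ranks $r_1,r_2\geq 1$, and let $k_1$ be the weight of $f_1$. Borrowing a term from the theory of automorphic forms, we call an eigenform $f$ of rank $r_1+r_2$ \textit{an isobaric sum of $f_1$ and $f_2$} if, for all $\pp$,
\[
a_i(f,\pp)=\begin{cases}a_i(f_1,\pp)&\text{if }i\leq r_1,\\ \pp^{k_1}a_{i-r_1}(f_2,\pp)&\text{if }i\geq r_1.\end{cases}
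\]
In contrast with the classical notion, $f$ is required to be cuspidal. Our second result is proved in \S4 and \S6.

\begin{theorem}\label{T:main2}
Let $r_1,r_2\geq 1$ and $r=r_1+r_2$.
\begin{itemize}
\item[(i)] Let $Q>k_1-r_1+1$ be a power of $p$, and let $m\equiv Qm_2\pmod{q-1}$. There is an injective linear map
\[
\cS^{r_1}_{k_1,m}\otimes\{f_2^Q\mid f_2\in\cS^{r_2}_{k_2,m_2}\}\longrightarrow\cS^{r}_{k_1+Qk_2,m}
\]
which, for all eigenforms $f_1$ and $f_2$, sends $f_1\otimes f_2^Q$ to an isobaric sum of $f_1$ and $f_2^Q$.
\item[(ii)] Let $0<n_1<\dots<n_r$ be congruent to $m$ modulo $q-1$. Suppose, for each $j<r$, that wherever $n_j-1$ has a non-zero digit in base $p$, the corresponding digit of $n_{j+1}-1$ is $p-1$. Then there is an eigenform of type $m$ with exponents $(n_1,\dots,n_r)$.
\item[(iii)] The converse of \textup{(ii)} is false. For $q=3$ and each $r\geq 3$, infinitely many systems of exponents of eigenforms violate the digit condition.
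\end{itemize}
\end{theorem}

The proofs proceed as follows. In \S3, we show that a cusp form is the Poincar\'e series of finitely many terms of one of its Laurent expansions, which we call its polar part. This turns the Hecke operators into explicit elements of a group algebra. In \S4, we define constant terms of polar parts along every maximal parabolic subgroup. These need not vanish on cusp forms, and inverting them gives the isobaric sums. In \S5, we prove by a descent along Frobenius that there are no further forms of the smallest slope. The counterexamples are constructed in \S6.

\begin{remark}
Several of our tools have antecedents. Theorem \ref{T:polar} is a level one analogue of Teitelbaum's residue isomorphism in rank two \cite{Tei91}; see \cite{BGK25} for the residue map in rank three and \cite{BP26} for related Poincar\'e series. Its proof uses reciprocals of linear forms, as in \cite{PS14}. In rank two, Proposition \ref{P:theta} corresponds to a matrix formula of Bandini and Valentino \cite{BV18}, and the idea of specializing $\theta$ to a constant in that formula appears in \cite{Dal26}. Filtering cusp forms through symmetric powers is due in rank two to B\"ockle, Gr\"af and Perkins \cite{BGP21}, and our patterns encode Doty's carry patterns \cite{Dot85}. The constant term formula is modelled on the coproduct of Steinberg modules \cite{AMP24} and on the mod $p$ Satake transform \cite{Her11}.

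We do not classify all systems of exponents. In particular, we do not decide whether the digit condition is necessary in rank two.
\end{remark}

\section{Preliminaries}
We fix our conventions, following \cite{BBP24,Gek25}, and record two elementary lemmas.

\subsection{Drinfeld cusp forms}
Put $\Gamma:=\GL_r(A)$ and $G:=\GL_r(\FF_q)$. Let $\Psi^r$ be the set of columns $\zz=(z_1,\dots,z_r)^{\mathrm{tr}}\in\CC^r$ with $K_\infty$-linearly independent entries, so that $\Omega^r=\Psi^r/\CC^\times$ is the Drinfeld upper half plane. We regard a modular form of weight $k$ and type $m$ as a rigid analytic function on $\Psi^r$, homogeneous of degree $-k$, with $f(\gamma\zz)=\det(\gamma)^{-m}f(\zz)$ for $\gamma\in\Gamma$.

Let $|\zz|_{\mathrm{im}}$ be the distance from $z_1$ to $K_\infty z_2+\dots+K_\infty z_r$. A function with the above properties is a cusp form if its expansion at infinity has only terms of positive order. Equivalently, it tends to $0$ as $|\zz|_{\mathrm{im}}\to\infty$ with $z_2,\dots,z_r$ fixed. In rank one, we set $\cS^1_{k,m}:=\CC z_1^{-k}$ if $k>0$ and $k\equiv m\pmod{q-1}$, and $\cS^1_{k,m}:=0$ otherwise.

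The modular forms of type $0$ constitute a polynomial ring in the coefficient forms, whose weights are $q^j-1$ for $1\leq j\leq r$. The cusp forms of type $m$ are the free module over this ring generated by $h_r^m$, where $h_r$ has weight $w_r$ and type $1$ (see \cite[\S17]{BBP24} or \cite[\S1]{Gek25}). Thus
\begin{equation}\label{E:hilb}
\sum_k\dim\cS^r_{k,m}\,X^k=\frac{X^{mw_r}}{\prod_{j=1}^r(1-X^{q^j-1})}.
\end{equation}
This also holds for $r=1$, where we put $h_1:=z_1^{-1}$.

\subsection{Hecke operators}
Let $\sgn:K^\times\to\FF_q^\times$ be the leading coefficient, and put $\psi(g):=\sgn(\det g)^m$. Let $\mu:\GL_r(K)\to\FF_p$ be bi-invariant under $\Gamma$ and supported on finitely many double cosets. We define
\[
(T_\mu f)(\zz):=\sum_{g\in\Gamma\backslash\GL_r(K)}\mu(g)\psi(g)f(g\zz).
\]
These operators preserve $\cS^r_{k,m}$ and commute. They satisfy $T_{\mu'}T_\mu=T_{\mu*\mu'}$ for the usual convolution, and $T_\mu(f^p)=(T_\mu f)^p$.

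Let $\delta_{\pp,i}:=\diag(\pp\Id_i,\Id_{r-i})$. We write $T_\pp^{[i]}$ for $T_\mu$ when $\mu$ is the characteristic function of
\begin{equation}\label{E:coset}
\Gamma\delta_{\pp,i}^{-1}\Gamma=\{g\mid g^{-1},\ \pp g\in\Mat_r(A),\ \det g\in\FF_q^\times\pp^{-i}\}.
\end{equation}
In weight $k$ we have $T_\pp^{[0]}=1$ and $T_\pp^{[r]}=\pp^k$. The operator called $T_{\pp,r}$ in \cite{GU25} is $\pp^k\sum_\gamma f(\gamma\zz)=\sum_\gamma f(\pp^{-1}\gamma\zz)$, where $\gamma$ runs over representatives of $\Gamma\backslash\Gamma\delta_{\pp,1}\Gamma$ of determinant $\pp$. It is therefore our $T_\pp^{[r-1]}$.

\subsection{Finite sums and partial fractions}
For $\nn\in\ZZ^r$ we write $\zz^{\nn}:=z_1^{n_1}\cdots z_r^{n_r}$, and we put $\one:=(1,\dots,1)$.

\begin{lemma}\label{L:sum}
A polynomial of degree less than $\ell(q-1)$ has sum zero over $\FF_q^\ell$. If a function $\phi:\FF_q^\ell\to\CC$ satisfies $\sum_x\phi(x)F(x)=0$ for all polynomials $F$ of degree at most $\ell(q-1)-2$, then $\phi$ is affine.
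\end{lemma}
\begin{proof}
The first claim holds because $\sum_{c\in\FF_q}c^n=0$ for $0\leq n<q-1$. For the second, write $\phi$ as a polynomial of degree less than $q$ in each variable, and let $\prod x_j^{n_j}$ be a monomial of largest degree in it. Then $F=\prod x_j^{q-1-n_j}$ gives a non-zero sum, so $\sum n_j\leq 1$.
\end{proof}

\begin{lemma}\label{L:frac}
Let $L$ be $\FF_q$ or $K$, and let $y_1,\dots,y_k$ be non-zero linear forms spanning $Lz_1+\dots+Lz_r$. Then $1/(y_1\cdots y_k)$ is an $L$-linear combination of functions $(u\zz)^{-\nn}$, where $u\in\GL_r(L)$ is upper unipotent and $\nn\in\ZZ^r_{\geq 1}$.
\end{lemma}
\begin{proof}
Call the position of the first non-zero coefficient of a linear form its index, and normalize that coefficient to be $1$. If two factors $y\neq y'$ have the same index, apply
\[
\frac1{yy'}=\frac1{(y-y')y'}-\frac1{(y-y')y}.
\]
In both resulting terms the factors still span, and the sum of their indices has increased. So the process stops. At that point there is exactly one linear form of each index in every term.
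\end{proof}

\section{Polar parts of Drinfeld cusp forms}
In this section, we describe $\cS^r_{k,m}$ and its Hecke operators in terms of Laurent polynomials.

\subsection{Polar parts}
Let $V=V^r$ be the $\CC$-span of the monomials $\zz^{-\nn}$ with $\nn\in\ZZ_{\geq 1}^r$. We call $n_1,\dots,n_r$ the \textit{orders} of such a monomial, and let $V_k$ be spanned by those with $\sum n_j=k$. For $v\in V$ and a polynomial $F$, let $\langle v,F\rangle$ be the coefficient of $\zz^{-\one}$ in $vF$. The group $\GL_r(K)$ acts on $V_k$ from the right by
\[
\langle v|g,F\rangle:=\det(g)^{-1}\langle v,F(g^{-1}\zz)\rangle.
\]
We have $v|g=v(g\zz)$ for diagonal $g$, and $v|\sigma=\det(\sigma)v(\sigma\zz)$ for a permutation matrix $\sigma$. By the linear independence of the substitutions $F\mapsto F(g^{-1}\zz)$, the group algebra acts faithfully on $V$.

Fix radii $\rho_1<\dots<\rho_r<q\rho_1$ in $q^{\mathbb Q}$. The torus $|z_j|=\rho_j$ lies in $\Psi^r$. A homogeneous analytic function $f$ has a Laurent expansion on it, and we define \textit{the polar part} $\pol(f)\in V$ as the sum of the terms in which every variable has a negative exponent.

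The \textit{degree} of a non-zero row $a\in K^r$ is $\max_j\deg a_j$, and its \textit{pivot} is the largest $j$ attaining this maximum. On the torus, we then have $a\zz=a_jz_j(1+\eta)$ with $|\eta|<1$. For $g\in\GL_r(K)$, let $\epsilon(g)$ be the sign of the permutation sending each row to its pivot, or $0$ if two pivots coincide. Thus $\epsilon(g)\neq 0$ if and only if
\begin{equation}\label{E:red}
g=\lambda g_0,\quad\lambda\text{ a monomial matrix},\quad g_0\in\GL_r(\FF_q[\![1/\theta]\!])\text{ lower unipotent mod }1/\theta.
\end{equation}
In that case the row degrees of $g$ add up to $\deg\det g$.

\begin{lemma}\label{L:res}
For $v\in V_k$ and $g\in\GL_r(K)$, we have $\pol(v(g\zz))=\epsilon(g)\,v|g$.
\end{lemma}
\begin{proof}
Put $\mathbf y:=g\zz$, and pair both sides with polynomials in $\mathbf y$. The claim becomes the following case of Jacobi's residue formula: for $\mathbf a\in\ZZ^r$, the coefficient of $\zz^{-\one}dz_1\wedge\dots\wedge dz_r$ in $\mathbf y^{\mathbf a}\bigwedge_jdy_j/y_j$ is $\epsilon(g)$ if $\mathbf a=0$, and $0$ otherwise.

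Scale the rows so that their pivot entries are $1$. The coefficient in question is then the value of a power series over $\ZZ$ in the remaining entries, so it may be computed formally over $\mathbb Q$. There the form is exact if $\mathbf a\neq 0$. If $\mathbf a=0$, note that $dy_j/y_j=dz_{j'}/z_{j'}+d\log(1+\eta_j)$, where $j'$ is the pivot of row $j$. Hence the form differs from $\epsilon(g)\bigwedge_jdz_j/z_j$ by an exact form. Exact forms have residue zero.
\end{proof}

\subsection{Poincar\'e series}
For $v\in V_k$, we set
\[
P(v)(\zz):=(-1)^r\sum_{\gamma\in\Gamma}\psi(\gamma)v(\gamma\zz).
\]
On any affinoid in $\Psi^r$, the quantity $|a\zz|$ is bounded below by a positive multiple of $q^{\deg a}$, so the series converges uniformly there. Every $\gamma$ has a row $a$ with $a_1\neq 0$, and such rows satisfy $|a\zz|\geq|\zz|_{\mathrm{im}}$. For the other rows, $|a\zz|$ is bounded below in terms of $z_2,\dots,z_r$. Hence $P(v)\in\cS^r_{k,m}$.

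For $\mu$ as in \S2.2, we define
\[
t_\mu:=(-1)^r\sum_{g}\mu(g)\psi(g)\epsilon(g)\,g\in\FF_q[\GL_r(K)].
\]
The sum is finite, because the rows involved have bounded denominators and the sum of their degrees is bounded. Let $t_\pp^{[i]}$ correspond to $T_\pp^{[i]}$, and let $e$ correspond to the characteristic function of $\Gamma$. By \eqref{E:red}, $e$ is supported on $G$. Unfolding the sum and using Lemma \ref{L:res}, we get
\begin{equation}\label{E:unfold}
\pol(T_\mu P(v))=v|t_\mu,\qquad\pol(P(v))=v|e.
\end{equation}

Let $U\subset G$ be the upper unipotent subgroup. Since $\epsilon(u)=0$ for $1\neq u\in U$, Lemma \ref{L:res} also gives
\begin{equation}\label{E:vu}
\varphi=\sum_{u\in U}v_u(u\zz),\ v_u\in V_k\quad\Longrightarrow\quad v_u=\pol(\varphi(u^{-1}\zz)).
\end{equation}

\begin{theorem}\label{T:polar}
The map $\pol:\cS^r_{k,m}\to V_k|e$ is an isomorphism with inverse $P$, and it carries $T_\mu$ to $t_\mu$. Moreover $t_\mu t_{\mu'}=t_{\mu*\mu'}$ in the group algebra. In particular, $e^2=e$ and $et_\mu=t_\mu e=t_\mu$.
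\end{theorem}
\begin{proof}
Consider the $\CC$-span of the functions $1/(y_1\cdots y_k)$ in Lemma \ref{L:frac}, with $L=\FF_q$. Let $\mathcal J$ be the subspace where $\varphi(\gamma\zz)=\det(\gamma)^{-m}\varphi(\zz)$ for all $\gamma\in G$.

The Moore determinant $M=\det(z_i^{q^{j-1}})$ is a product of $w_r$ linear forms over $\FF_q$, one from each line, and $M(\gamma\zz)=\det(\gamma)M(\zz)$. Let $\bar g_j$ be the coefficient of $X^{q^j}$ in $X\prod_{y\neq 0}(1-X/y)$, where $y$ runs over the linear forms over $\FF_q$. It is a $G$-invariant form of degree $q^j-1$ in the $1/y$. The elements $\bar g_1,\dots,\bar g_r$ are algebraically independent, since $z_1,\dots,z_r$ are algebraic over the field they generate. The products $M^{-m}\prod\bar g_j^{x_j}$ of degree $-k$ lie in $\mathcal J$, so \eqref{E:hilb} gives $\dim\mathcal J\geq\dim\cS^r_{k,m}$.

Let $\varphi\in\mathcal J$ and $v:=\pol(\varphi)$. By Lemma \ref{L:frac}, \eqref{E:vu} and $U$-invariance, we have $\varphi=\sum_uv(u\zz)$. So $\pol$ is injective on $\mathcal J$. Since $[G:U]\equiv(-1)^r\pmod p$, we also obtain
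\[
v|e=(-1)^r\pol\Big(\sum_{\gamma\in G}\psi(\gamma)v(\gamma\zz)\Big)=(-1)^r[G:U]\pol(\varphi)=v.
\]
Thus $\pol(\mathcal J)\subseteq V_k|e\subseteq\pol(\cS^r_{k,m})$. By the dimension inequality, these spaces are equal and $\pol$ is injective on $\cS^r_{k,m}$. As $e$ is the identity on them, \eqref{E:unfold} proves the first assertion. It follows that $t_\mu t_{\mu'}$ and $t_{\mu*\mu'}$ agree on $V$, hence in the group algebra.
\end{proof}

\begin{proposition}\label{P:theta}
If $\deg\pp=1$, then $t_\pp^{[i]}=e\,\delta_{\pp,i}^{-1}\,e$. That is, on $V|e$ the operator $t_\pp^{[i]}$ multiplies each monomial $\zz^{-\nn}$ by $\pp^{n_1+\dots+n_i}$ and then applies $e$.
\end{proposition}
\begin{proof}
Put $\delta:=\delta_{\pp,i}$. Reduction modulo $\pp$ shows that $\Gamma\delta^{-1}\Gamma$ is the disjoint union of the cosets $\gamma\delta^{-1}\Gamma$ for $\gamma\in G/G_i$, where $G_i$ is block upper triangular with blocks of sizes $i$ and $r-i$. Let $v\in V_k|e$. Choose representatives for $G/U$ and set $\varphi:=(-1)^r\sum_{\gamma\in G/U}\psi(\gamma)v(\gamma\zz)$. Since $[G_i:U]\equiv(-1)^r\pmod p$, we have
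\[
T_\pp^{[i]}P(v)=(-1)^r\sum_{\gamma\in\Gamma}\psi(\gamma)\varphi(\delta^{-1}\gamma\zz).
\]
Write $\varphi=\sum_uv_u(u\zz)$ by Lemma \ref{L:frac}. As $\delta u\delta^{-1}\in\SL_r(A)$, the right hand side equals $P(\sum_uv_u|\delta^{-1})$. Finally, \eqref{E:vu} gives $\sum_uv_u=v|e=v$.
\end{proof}

\begin{lemma}\label{L:e}
We have $\zz^{-\nn}|e=0$ unless $n_j\equiv m\pmod{q-1}$ for all $j$. In that case, the coefficient of $\zz^{-\nn'}$ in $\zz^{-\nn}|e$ is
\begin{equation}\label{E:e}
\sum_{\sigma}\det(\sigma)^m\langle(\sigma\zz)^{-\nn},\Phi_{\nn'}\rangle,\qquad
\Phi_{\nn'}:=\prod_{j=1}^r\sum_{c\in\FF_q^{j-1}}(z_j+c_1z_1+\dots+c_{j-1}z_{j-1})^{n'_j-1},
\end{equation}
where $\sigma$ runs over the permutation matrices. Every monomial $\zz^{-\nn}$ occurring in an element of $V|e$ satisfies
\begin{equation}\label{E:bound}
n_j\equiv m\pmod{q-1}\quad\text{and}\quad n_j\geq mq^{j-1}\qquad(1\leq j\leq r).
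\end{equation}
\end{lemma}
\begin{proof}
The elements of $G$ with $\epsilon\neq 0$ are uniquely of the form $\lambda\sigma u$, with $\lambda$ diagonal and $u$ lower unipotent, and $\epsilon(\lambda\sigma u)=\det\sigma$. Summing over $\lambda$, $\sigma$ and $u$ gives the first two claims. The congruences in \eqref{E:bound} follow from $e\lambda=\det(\lambda)^{-m}e$.

The summand in the $j$-th factor of $\Phi_{\nn}$ is a polynomial function of $c$, of degree at most the base $q$ digit sum of $n_j-1$. If $\Phi_{\nn}\neq 0$, this digit sum is at least $(j-1)(q-1)$ by Lemma \ref{L:sum}. By the congruence, it is then at least $(j-1)(q-1)+m-1$. This forces $n_j-1\geq mq^{j-1}-1$.
\end{proof}

\subsection{Monomial subquotients}
A \textit{monomial subquotient} of $V_k$ is a quotient $E$ of two $\GL_r(K)$-stable subspaces, each spanned by monomials. We put $S(E):=E|e$. As $e$ is idempotent, $S$ is exact. Hence every system of Hecke eigenvalues on $S(E)$ belongs to an eigenform in $\cS^r_{k,m}$.

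For a power $Q$ of $p$, put $c_Q(\nn):=\sum_j\lfloor(n_j-1)/Q\rfloor$. The monomials with $c_Q(\nn)\leq c$ span the annihilator of the $\GL_r$-stable ideal $(z_1^Q,\dots,z_r^Q)^{c+1}$, and so they span a stable subspace.

The \textit{pattern} of $\zz^{-\nn}$ is the sequence $\dd(\nn)=(d_0,d_1,\dots)$, where $d_\nu$ is the sum of the $\nu$-th base $p$ digits of $n_1-1,\dots,n_r-1$. Knowing the pattern is the same as knowing all the $c_Q(\nn)$. So $V_k$ has a stable filtration whose quotients $V_\dd$ have as bases the monomials of a given pattern $\dd$. The eigenvalues of any eigenform $f$ occur on some $S(V_\dd)$, and we call any such $\dd$ \textit{a pattern of $f$}.

\section{Constant terms and isobaric sums}
Throughout this section, $r=r_1+r_2$, and block matrices have diagonal blocks of sizes $r_1$ and $r_2$. Let $N\subset\Gamma$ consist of the matrices $\left(\begin{smallmatrix}\Id&X\\0&\Id\end{smallmatrix}\right)$. Let $W$ be a set of permutation matrices, containing $1$, which represents $\mathfrak S_r/(\mathfrak S_{r_1}\times\mathfrak S_{r_2})$.

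\subsection{Constant terms}

\begin{lemma}\label{L:N}
Let $g\in\GL_r(K)$. If $g=\sigma\left(\begin{smallmatrix}\alpha&*\\0&\beta\end{smallmatrix}\right)$ with $\sigma\in W$, then
\[
\sum_{u\in N}\epsilon(gu)=\det(\sigma)\epsilon(\alpha)\epsilon(\beta).
\]
If $g$ is not of this form, the sum is $0$.
\end{lemma}
\begin{proof}
The sum has finitely many non-zero terms, as in the definition of $t_\mu$. In both cases the asserted value equals $\epsilon(g\delta_{\theta,r_1}^M)$ for all large $M$. Put $\omega_g:=\det(g)(g\zz)^{-\one}$. By Lemma \ref{L:res}, $\epsilon(gg')$ is the coefficient of $\zz^{-\one}$ in $\det(g')\omega_g(g'\zz)$. So both sides depend linearly on the function $\omega_g$, and by Lemma \ref{L:frac} we may assume $g=\left(\begin{smallmatrix}\alpha&\alpha Y\\0&\beta\end{smallmatrix}\right)$.

Now $\epsilon(gu)$ is non-zero exactly when $\epsilon(\alpha)\epsilon(\beta)\neq 0$ and each row of $\alpha(Y+X)$ has smaller degree than the same row of $\alpha$. It then equals $\epsilon(\alpha)\epsilon(\beta)$. By \eqref{E:red} for $\alpha$, the degree condition says that all entries of $Y+X$ have absolute value less than $1$. This holds for exactly one $X$ over $A$.
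\end{proof}

\begin{definition}
Let $E,E_1,E_2$ be monomial subquotients of $V^r_{k_1+k_2},V^{r_1}_{k_1},V^{r_2}_{k_2}$, where $E_2$ is written in the last $r_2$ variables. We say that $E_1\otimes E_2$ is \textit{the bottom of $E$} if every monomial of $E$ has $n_1+\dots+n_{r_1}\geq k_1$, and those with equality are exactly the products of a monomial of $E_1$ and a monomial of $E_2$. The \textit{constant term} $\pi:E\to E_1\otimes E_2$ deletes all other monomials.
\end{definition}

\begin{proposition}\label{P:const}
Let $E_1\otimes E_2$ be the bottom of $E$. For $v\in E$, put $\sh(v):=\sum_{\sigma\in W}\det(\sigma)^m\pi(v(\sigma\zz))$.
\begin{itemize}
\item[(i)] We have $\pi(v|e)=\sh(v)|(e\otimes e)$. The map $\pi:S(E)\to S(E_1)\otimes S(E_2)$ intertwines $t_\pp^{[i]}$ with $t_\pp^{[i_1]}\otimes t_\pp^{[i_2]}$, where $i_1:=\min(i,r_1)$ and $i_2:=i-i_1$.
\item[(ii)] The $\theta^{k_1}$-eigenspace of $t_\theta^{[r_1]}$ on $S(E)$ maps isomorphically onto $\pi(S(E))$.
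\item[(iii)] Let $v_1\in S(E_1)$ and $v_2\in S(E_2)$. If every order occurring in $v_1$ is smaller than every order occurring in $v_2$, then $v_1\otimes v_2\in\pi(S(E))$.
\end{itemize}
\end{proposition}
\begin{proof}
A block upper unipotent matrix changes a monomial by monomials with larger $n_1+\dots+n_{r_1}$. Hence $\pi(v|b)=\pi(v)|(\alpha\otimes\beta)$ for $b=\left(\begin{smallmatrix}\alpha&*\\0&\beta\end{smallmatrix}\right)$. Grouping the terms of $t_\pp^{[i]}$ into cosets $gN$ and applying Lemma \ref{L:N}, we find
\[
\pi(v|t_\pp^{[i]})=(-1)^r\sum_{\alpha,\beta}\kappa(\alpha,\beta)\,\psi(\alpha)\epsilon(\alpha)\,\psi(\beta)\epsilon(\beta)\,\sh(v)|(\alpha\otimes\beta).
\]
Here $\kappa(\alpha,\beta)$ counts the cosets $bN$ in \eqref{E:coset} with $b$ block upper triangular and with diagonal blocks $\alpha,\beta$.

This number vanishes unless $\alpha$ and $\beta$ lie in the double cosets of $\delta_{\pp,j_1}^{-1}$ and $\delta_{\pp,j_2}^{-1}$ with $j_1+j_2=i$. To compute it, we may take $\alpha$ and $\beta$ to be these diagonal matrices. Let $B$ be the upper right block of $b^{-1}$. The conditions are that $B$ and $\pp\alpha B\beta$ be integral, and $B$ is taken modulo the matrices $X\beta^{-1}$ with $X$ integral. Therefore $\kappa(\alpha,\beta)=|\pp|^{(r_1-j_1)j_2}$. Modulo $p$, only $(j_1,j_2)=(i_1,i_2)$ survives, and so
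\[
\pi(v|t_\pp^{[i]})=\sh(v)|(t_\pp^{[i_1]}\otimes t_\pp^{[i_2]}).
\]
The case $i=0$ is the first claim of (i). The second follows because $et_\mu=t_\mu$.

By (i), $t_\theta^{[r_1]}-\theta^{k_1}$ maps $S(E)$ into $S(E)\cap\ker\pi$. This subspace is Hecke stable and defined over $\FF_q$. By Proposition \ref{P:theta}, the matrix of $t_\theta^{[r_1]}$ on it has entries in $\theta^{k_1+1}A$. So $t_\theta^{[r_1]}-\theta^{k_1}$ is invertible there, which proves (ii).

In (iii), each $\sigma\neq 1$ in $W$ strictly increases $n_1+\dots+n_{r_1}$ on the monomials of $v_1v_2\in E$. Thus $\sh(v_1v_2)=v_1\otimes v_2$, and $\pi((v_1v_2)|e)=v_1\otimes v_2$.
\end{proof}

\subsection{Isobaric sums}
The orders in $V_{k_1}^{r_1}$ are at most $k_1-r_1+1$, so the next result contains Theorem \ref{T:main2}(i).

\begin{theorem}\label{T:frob}
Let $Q\geq 1$ be a power of $p$, and let $m\equiv Qm_2\pmod{q-1}$. Let $\mathcal X\subseteq\cS^{r_1}_{k_1,m}$ and $\mathcal Y\subseteq\cS^{r_2}_{k_2,m_2}$ be Hecke stable subspaces. Assume that the orders in $\pol(\mathcal X)$ are at most $Q$, and that either they are all less than $Q$ or the orders in $\pol(\mathcal Y)$ all exceed $1$. Then there is an injective linear map
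\[
\mathcal X\otimes\{f^Q\mid f\in\mathcal Y\}\longrightarrow\cS^r_{k_1+Qk_2,m}
\]
intertwining $T_\pp^{[i_1]}\otimes T_\pp^{[i_2]}$ with $T_\pp^{[i]}$ for all $\pp$ and $i$. In particular, $T_\pp^{[r_1]}$ acts on its image as $\pp^{k_1}$.
\end{theorem}
\begin{proof}
Define stable subspaces $E\subseteq V^r_{k_1+Qk_2}$ and $E_2\subseteq V^{r_2}_{Qk_2}$ by the condition $c_Q\leq k_2-r_2$, and $E_1\subseteq V^{r_1}_{k_1}$ by $c_Q=0$. We have $n\leq Q(\lfloor(n-1)/Q\rfloor+1)$, with equality exactly when $Q\mid n$. So the last $r_2$ orders of a monomial of $E$ add up to at most $Qk_2$. Equality forces them to be divisible by $Q$, and the first $r_1$ orders to be at most $Q$. Likewise, $E_2$ consists of the $Q$-th powers of the elements of $V_{k_2}^{r_2}$. Hence $E_1\otimes E_2$ is the bottom of $E$.

Since $\pol(f^Q)=\pol(f)^Q$, the hypotheses and Proposition \ref{P:const}(iii) give $\pol(f_1)\otimes\pol(f_2^Q)\in\pi(S(E))$ for $f_1\in\mathcal X$ and $f_2\in\mathcal Y$. The desired map is the inverse of the isomorphism in Proposition \ref{P:const}(ii), followed by $P$. It is equivariant by Proposition \ref{P:const}(i), because the eigenspace in (ii) is Hecke stable.
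\end{proof}

The second form need not be a $p$-th power. It is enough that the digits of the two forms fit together.

\begin{theorem}\label{T:pattern}
Let $f_1,f_2$ be eigenforms of type $m$, of ranks $r_1,r_2$, weights $k_1,k_2$ and patterns $\dd,\dd'$. Assume that for every $\nu$ either $d_\nu=0$ or $d'_\nu=r_2(p-1)$, and that
\begin{equation}\label{E:nondeg}
a_{r_1-1}(f_1,\theta)\,a_1(f_2,\theta)\neq\theta^{k_1}.
\end{equation}
Then $f_1$ and $f_2$ have an isobaric sum of type $m$ and pattern $\dd+\dd'$.
\end{theorem}
\begin{proof}
In a monomial of pattern $\dd+\dd'$, the first $r_1$ variables contribute at least $d_\nu$ to the $\nu$-th digit sum. So $V_\dd\otimes V_{\dd'}$ is the bottom of $V_{\dd+\dd'}$. Let $v_1\in S(V_\dd)$ and $v_2\in S(V_{\dd'})$ be eigenvectors with the eigenvalues of $f_1$ and $f_2$. By Proposition \ref{P:const}(i), it suffices to show that $v_1\otimes v_2\in\pi(S(V_{\dd+\dd'}))$.

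Let $n_*-1$ have the digit $p-1$ where $d_\nu>0$, and $0$ elsewhere. All orders in $V_\dd$ are at most $n_*$, and all orders in $V_{\dd'}$ are at least $n_*$. By Proposition \ref{P:const}(iii), we are done unless $n_*$ occurs in both $v_1$ and $v_2$. Suppose that it does.

For $j<j'$, let $u(c)$ be the substitution $z_{j'}\mapsto z_{j'}+cz_j$. The operator $\sum_{c\in\FF_q}u(c)$ is a right factor of $e$, and it strictly lowers $n_j$ and strictly raises $n_{j'}$. So $n_*$ can occur only as the last order in $v_1$, and only as the first order in $v_2$.

If $r_1>1$, it follows that $v_1$ has a non-zero constant term for the blocks $(r_1-1,1)$, the bottom being $V_{\dd-\dd(n_*)}\otimes V^1_{n_*}$. Proposition \ref{P:const}(i) then gives $a_{r_1-1}(f_1,\theta)=\theta^{k_1-n_*}$, and this is trivially true if $r_1=1$. In the same way, the blocks $(1,r_2-1)$ give $a_1(f_2,\theta)=\theta^{n_*}$. This contradicts \eqref{E:nondeg}.
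\end{proof}

Condition \eqref{E:nondeg} cannot be omitted: the forms $f_1=f_2=z_1^{-1}$ satisfy the other hypotheses, but there is no non-zero cusp form of rank two and weight two.

\begin{corollary}\label{C:digits}
Under the hypotheses of Theorem \ref{T:main2}\textup{(ii)}, there is an eigenform of type $m$ with exponents $(n_1,\dots,n_r)$ and pattern $\dd(n_1,\dots,n_r)$.
\end{corollary}
\begin{proof}
Start from $z_1^{-n_1}$ and use induction on $r$. Apply Theorem \ref{T:pattern} to the form obtained for $(n_1,\dots,n_{r-1})$ and to $z_r^{-n_r}$. The digit condition gives the hypothesis on the patterns, and \eqref{E:nondeg} says that $n_{r-1}\neq n_r$.
\end{proof}

\section{The smallest Hecke eigenvalue}
We now prove Theorem \ref{T:main}. By Proposition \ref{P:theta} and \eqref{E:bound}, on $S(V_k)$ we have
\begin{equation}\label{E:B}
t_\theta^{[i]}=\sum_{b\in mw_i+(q-1)\ZZ_{\geq 0}}\theta^bB_b,\qquad\sum_bB_b=\Id,
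\end{equation}
where $B_b$ keeps the monomials with $n_1+\dots+n_i=b$ and then applies $e$. The $B_b$ are defined over $\FF_q$, so they act on every Hecke subquotient defined over $\FF_q$. If $B_b=0$ on such a subquotient for all $b<b_0$, then all slopes there are at least $b_0$. Moreover, the slope $b_0$ is absent if $B_{b_0}$ is nilpotent.

\begin{proof}[Proof of Theorem \ref{T:main}\textup{(i)}]
The slope bound follows from \eqref{E:B}. If $\theta^a$ is an eigenvalue, then $a\geq mw_i$ and $\det(\theta^a-\sum_b\theta^bB_b)=0$ in $A$. Replacing $\theta$ by a generator $\zeta$ of $\FF_q^\times$ gives $\zeta^a=\zeta^{mw_i}$.

Conversely, if $a\in mw_i+(q-1)\ZZ_{\geq 0}$, then $\cS^i_{a,m}\neq 0$ by \eqref{E:hilb}. Apply Theorem \ref{T:frob} to this space and to $\cS^{r-i}_{mw_{r-i},m}$, with $Q$ a large power of $q$.
\end{proof}

For the rest of this section, $m=1$. Let $D^r_k\subseteq S(V^r_k)$ consist of the elements in which no order equals $1$.

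\begin{lemma}\label{L:D}
For $r\geq 2$, the constant term for the blocks $(1,r-1)$ gives an exact sequence
\begin{equation}\label{E:exact}
0\to D^r_k\to S(V^r_k)\to D^{r-1}_{k-1}\to 0.
\end{equation}
For all $r\geq 1$, the space $D^r_k$ is Hecke stable, its monomials satisfy $n_j\geq q^j$, and it contains $v|e$ whenever no order in $v\in V^r_k$ equals $1$. Furthermore,
\begin{equation}\label{E:hilbD}
\sum_k\dim D^r_k\,X^k=\frac{X^{qw_r}}{\prod_{j=1}^r(1-X^{q^j-1})}.
\end{equation}
\end{lemma}
\begin{proof}
The assertions for $r=1$ are clear. For $r\geq 2$, the bottom of $V^r_k$ is $V^1_1\otimes V^{r-1}_{k-1}$. By \eqref{E:bound}, only the first order can equal $1$ in $S(V^r_k)$. So the kernel of $\pi$ is $D^r_k$, and its image lies in $D^{r-1}_{k-1}$. Surjectivity is Proposition \ref{P:const}(iii).

Hecke stability and the claim about $v|e$ follow from Proposition \ref{P:const}(i), since $\sh(v)=0$ if no order in $v$ equals $1$. The inequalities $n_j\geq q^j$ follow from \eqref{E:bound} and \eqref{E:exact} in rank $r+1$. Finally, \eqref{E:hilbD} follows by induction from \eqref{E:hilb} and \eqref{E:exact}, using $w_r=1+qw_{r-1}$ and $qw_r=w_r+q^r-1$.
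\end{proof}

In particular, all slopes of $t_\theta^{[i]}$ on $D^r_k$ are at least $qw_i$. The key point is that this bound is attained only by $q$-th powers. Spaces of non-integral weight are understood to be zero.

\begin{proposition}\label{P:descent}
For $1\leq i\leq r-1$, the number of eigenvalues of slope $qw_i$ of $t_\theta^{[i]}$ on $D^r_k$, counted with multiplicity, is $\dim\mathcal N^r_{k/q,i}$.
\end{proposition}
\begin{proof}
Filter $V_k$ by $c_q$. Let $E$ be the quotient where $c_q=c$, and let $D(E)\subseteq S(E)$ be the corresponding quotient of the induced filtration of $D^r_k$. For a monomial of $E$, write $n_j-1=b_j+qc_j$ with $0\leq b_j<q$. Then $b:=\sum b_j=k-r-qc$ is at most $r(q-1)$.

Suppose that $b=r(q-1)$, which happens for one $c$ if $q\mid k$ and for none otherwise. Then $E$ is the subspace of $q$-th powers. Since $P(v^q)=P(v)^q$, the space $D(E)=S(E)$ corresponds to the $q$-th powers of the forms in $\cS^r_{k/q,1}$. It contributes $\dim\mathcal N^r_{k/q,i}$ eigenvalues. It remains to prove that $B_{qw_i}$ is nilpotent on $D(E)$ when $b<r(q-1)$.

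We first separate the lowest digit from the others. The dual of $E$ is the tensor product of the degree $b$ part of $\CC[\zz]/(z_1^q,\dots,z_r^q)$ with the space of forms of degree $c$ in $z_1^q,\dots,z_r^q$. So if $\eta=\eta(\theta):=g^{-1}$ lies in $\Mat_r(A)$, then $g$ acts on $E$ by
\[
\det(\eta)\,R(\eta(\theta))\otimes R'(\eta(\theta^q)),
\]
where the entries of $R$ and $R'$ are forms over $\FF_p$ of degrees $b$ and $c$. With independent variables $x$ and $y$, put
\[
\rho(g):=\det(\eta(y))\,R(\eta(x))\otimes R'(\eta(y)).
\]
This is a representation of the monoid of such $g$, and on $G$ it agrees with the original action.

The operator $\rho(\delta_{\theta,i}^{-1})$ multiplies a monomial by $\prod_{j\leq i}x^{b_j}y^{c_j+1}$. By Proposition \ref{P:theta}, $\rho(t_\theta^{[i]})$ has degree at most $i(q-1)$ in $x$. Let $C(y)$ be its coefficient of $x^{i(q-1)}$. By Lemma \ref{L:D}, the coefficients of $C(y)$ preserve $D(E)$, and on that space the inequalities $n_j\geq q^j$ give
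\[
C(y)=y^{w_i}B_{qw_i}+\text{terms of higher degree in }y.
\]
So it suffices to show that $C(y)$ is nilpotent.

By Theorem \ref{T:polar}, we have $(t_\theta^{[i]})^M=t_\mu$, where $\mu$ is supported on matrices with $g^{-1}\in\Mat_r(A)$ and $\deg\det g=-iM$. Group the terms of $t_\mu$ by their row degrees $\ell_1,\dots,\ell_r$, whose sum is $-iM$.

Suppose that $\ell_j-\ell_{j'}>b+c$ for some $j,j'$. Adding $a$ times row $j'$ to row $j$, where $a\in A$ has degree at most $b+c$, preserves $\mu$, $\epsilon$, the determinant and the row degrees. Along an orbit of this operation, $\rho(g)$ is a polynomial of degree at most $b+c$ in the $b+c+1$ coefficients of $a$. By Lemma \ref{L:sum}, these terms contribute nothing.

In the remaining terms, $-\ell_j\leq iM/r+b+c$ for all $j$. By \eqref{E:red}, the same bound holds for the degrees of the entries of $g^{-1}$. Hence
\[
\deg_x\rho(t_\theta^{[i]})^M\leq b\,(iM/r+b+c).
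\]
As $b<r(q-1)$, this is less than $i(q-1)M$ for large $M$. Thus $C(y)^M=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}\textup{(ii)} and \textup{(iii)}]
The slope $w_i$ does not occur on $D^r_k$. On the quotient in \eqref{E:exact}, $t_\theta^{[i]}$ acts as $\theta t_\theta^{[i-1]}$. By Proposition \ref{P:descent}, we therefore have
\[
\dim\mathcal N^r_{k,1}=\dim D^{r-1}_{k-1},\qquad\dim\mathcal N^r_{k,i}=\dim\mathcal N^{r-1}_{(k-1)/q,\,i-1}\quad(i\geq 2).
\]
Iterating, $\dim\mathcal N^r_{k,i}=\dim D^{r-i}_l$, where $k=w_i+q^{i-1}l$. Since $w_i+q^iw_{r-i}=w_r$, the dimension formula follows from \eqref{E:hilbD}.

By \eqref{E:bound}, $\pol(h_i)$ is a multiple of the monomial with orders $(1,q,\dots,q^{i-1})$. So Theorem \ref{T:frob} applies with $Q=q^{i-1}$, $\mathcal X=\cS^i_{w_i,1}=\CC h_i$ and $\mathcal Y=P(D^{r-i}_l)$. It gives a subspace of $\cS^r_{k,1}$ of dimension $\dim D^{r-i}_l$ on which $T_\pp^{[i]}=\pp^{w_i}$ for all $\pp$. This subspace lies in $\mathcal N^r_{k,i}$, hence equals it. This proves (ii).

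By (i), a cuspidal solution of \eqref{E:GU} has type $1$. So the solutions of weight $k$ form the space $\mathcal N^r_{k,r-1}$, whose dimension is given by (ii). For the stated weights, the sequence $(1,q,\dots,q^{r-2},q^{r-2}(q+(q-1)x))$ satisfies the hypotheses of Corollary \ref{C:digits}. The resulting eigenform spans $\mathcal N^r_{k,r-1}$, which proves (iii).
\end{proof}

\section{Eigenforms outside the digit condition}
For the eigenvalue \eqref{E:GU}, Theorem \ref{T:main} shows that Corollary \ref{C:digits} accounts for all eigenforms. We conclude by showing that this fails for general exponents.

\begin{theorem}\label{T:counter}
Let $q=3$. Let $J$ be a set of three non-negative integers, and put $s:=\sum_{j\in J}3^j$. For each $j\in J$, the space $\cS^3_{3+3s,2}$ contains an eigenform with exponents
\[
(1+3^j,\ 1+s,\ 1+2s-3^j).
\]
\end{theorem}

For example, the three-dimensional space $\cS^3_{42,2}$ has a basis of eigenforms with exponents $(2,14,26)$, $(4,14,24)$ and $(10,14,18)$.

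\begin{proof}
Let $E:=V_\dd$, where $d_\nu=3$ for $\nu\in J$ and $d_\nu=0$ otherwise. For $x,y\in J$, let $[x,y]\in E$ be the monomial with
\[
\nn-\one=(3^x,\ s-3^x+3^y,\ 2s-3^y).
\]
These are the nine monomials of $E$ for which $\nn-\one$ has digit sums $(1,3,5)$.

\textbf{Step 1: The space $S(E)$.} We have
\[
\Phi_{\nn'}=-\sum\binom{n_2'-1}{b_{21},b_{22}}\binom{n_3'-1}{b_{31},b_{32},b_{33}}z_1^{n_1'-1+b_{21}+b_{31}}z_2^{b_{22}+b_{32}}z_3^{b_{33}},
\]
where $b_{21},b_{31},b_{32}$ are positive and even, and so have digit sums at least $2$. Consider a term contributing to \eqref{E:e} for two monomials of $E$. All $n_j-1$ and $n'_j-1$ are odd, with digit sums at most $5$. By Lucas's theorem there are no carries in the multinomial coefficients. There are none in the exponents either, since the total digit sum remains $9$.

It follows that $b_{21},b_{31},b_{32}$ have digit sum $2$, while $n'_1-1,b_{22},b_{33}$ have digit sum $1$. Hence $S(E)$ lies in the span of the $[x,y]$. Moreover, in the coefficient of $[x',y']$ in $[x,y]|e$, only the order reversing permutation contributes.

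Write digits as vectors indexed by $J$, with unit vectors $\ee_j$, and let the factorial of a vector be the product of the factorials of its entries. Put $\mathbf a:=\one-\ee_x+\ee_y$ and $\mathbf a':=\one-\ee_{x'}+\ee_{y'}$. If $b_{22}$ has digits $\ee_j$, then $b_{31},b_{32},b_{33}$ have digits $\one-\ee_y-\ee_{y'}+\ee_j$, $\mathbf a-\ee_j$ and $\ee_x$. So the coefficient is
\[
-\frac1{\mathbf a!}\sum_{j\in J}\frac{a_ja'_j}{(\one-\ee_y-\ee_{y'}+\ee_j)!}\in\FF_3,
\]
where terms with a negative digit are omitted.

If $J=\{x,y,w\}$, this equals $-a'_y$, $a'_x$ or $a'_w-a'_y$ according as $y'=y$, $x$ or $w$. If $x=y$, it equals $-a'_y$ for $y'=y$, and otherwise $-a'_j$, where $J=\{y,y',j\}$. Thus, for $J=\{x,y,w\}$,
\[
[x,y]|e=C_{xy}:=\sum_{j\in J}\big([x,j]-[y,j]\big)+[w,y]-[w,x],\qquad[x,x]|e=C_{xy}+C_{xw}.
\]
We have $C_{yx}=-C_{xy}$, and $C_{xy},C_{yw},C_{wx}$ are linearly independent. They form a basis of $S(E)$.

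\textbf{Step 2: Primes of degree one.} Put $\theta_j:=\theta^{3^j}$. By Proposition \ref{P:theta}, the operators $\theta^{-1}t_\theta^{[1]}$ and $\theta^{-s-2}t_\theta^{[2]}$ multiply $[x,y]$ by $\theta_x$ and $\theta_y$ respectively, and then apply $e$. The parts of $C_{xy}$ with first index $x$, $y$, $w$ are sent by $e$ to
\[
-(C_{xy}+C_{xw}),\qquad C_{yx}+C_{yw},\qquad C_{wy}-C_{wx}.
\]
The parts with second index $x$, $y$, $w$ have the same images. So both operators equal the operator $\Xi$ given by
\[
\Xi C_{xy}=-(\theta_x+\theta_y)C_{xy}+(\theta_y-\theta_w)C_{yw}+(\theta_x-\theta_w)C_{wx}.
\]
The vector $(\theta_y-\theta_x)C_{xy}+(\theta_y-\theta_w)C_{yw}+(\theta_w-\theta_x)C_{wx}$ has eigenvalue $\theta_w$. Hence the eigenvalues of $\Xi$ are the $\theta_j$ for $j\in J$. For $\pp=\theta+c$, the same calculation gives $\Xi+c$. Thus
\begin{equation}\label{E:Xi}
t_\pp^{[1]}=\pp\cdot\pp(\Xi),\qquad t_\pp^{[2]}=\pp^{s+2}\cdot\pp(\Xi)\qquad\text{on }S(E)
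\end{equation}
when $\deg\pp=1$. Since $\pp(\theta_j)=\pp^{3^j}$, it remains to prove \eqref{E:Xi} for all $\pp$.

\textbf{Step 3: Arbitrary primes.} For monic $a\in A$, let $\mathcal M_a$ be the set of $\eta\in\Mat_3(A)$ with $\det\eta=\pm a$. Let $\mu_a$ and $\mu_a'$ be the characteristic functions of $\{\eta^{-1}\mid\eta\in\mathcal M_a\}$ and $a^{-1}\mathcal M_a$. For $a=\pp$, they give $t_\pp^{[1]}$ and $t_\pp^{[2]}$. Let $Z_a$ denote either $a^{-1}t_{\mu_a}$ or $a^{-s-2}t_{\mu'_a}$ on $S(E)$. In both cases, the Chinese remainder theorem gives $Z_{ab}=Z_aZ_b$ for coprime $a,b$. We show that $Z_a=a(\Xi)$.

As in Proposition \ref{P:descent}, $\eta^{-1}$ acts on $E$ by $\det(\eta)\bigotimes_{j\in J}R(\eta(\theta_j))$. Here $R$ comes from the degree $3$ part of $\CC[\zz]/(z_1^3,z_2^3,z_3^3)$, and its entries are cubic forms. Multiplication pairs this part perfectly with itself into the degree $6$ part, on which a substitution acts by the square of its determinant. So $R(\eta^{-1})=\det(\eta)^{-2}R^*(\eta)$, where the entries of $R^*$ are again cubic forms. For $\eta\in\mathcal M_a$, it follows that $a^{-1}\eta$ acts by
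\[
a^{3+3s}\det(\eta)^{-1-2s}\bigotimes_{j\in J}R^*(\eta(\theta_j))=\pm a^{s+2}\bigotimes_{j\in J}R^*(\eta(\theta_j)).
\]

In both cases, $Z_a$ is therefore a signed sum of values of a polynomial of degree $9$ in the $\FF_3$-coefficients of the entries of $\eta$. For $\mu'_a$, the sum runs over those $\eta\in\mathcal M_a$ whose rows have distinct pivots. For $\mu_a$, by \eqref{E:red}, it runs over those whose columns have distinct pivots, the pivot of a column being its first entry of maximal degree.

Let $a$ run over the monic polynomials of degree $\ell\geq 2$. Fix the positions, degrees and leading coefficients of the three pivot entries. Then the sign is fixed, and $\eta$ runs over an affine space over $\FF_3$ of dimension $3\ell+3$. The coefficients of $a=\pm\det\eta$ have degree at most $3$ on this space. Since $3(2\ell-2)+9<2(3\ell+3)$, Lemma \ref{L:sum} gives $\sum_aF(a)Z_a=0$ for every polynomial $F$ of degree at most $2\ell-2$ in the coefficients of $a$. By the same lemma, $a\mapsto Z_a-a(\Xi)$ is affine.

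By induction on $\ell$, this function vanishes whenever $a$ is not a prime power. Such $a$ include $(\theta+1)^{\ell-1}(\theta-1)$ and all multiples of $\theta$ other than $\theta^\ell$. These lie in no affine hyperplane, so $Z_a=a(\Xi)$ for all $a$ of degree $\ell$. This proves \eqref{E:Xi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main2}\textup{(iii)}]
In Theorem \ref{T:counter}, both $n_2-1=s$ and $n_3-1=2s-3^j$ have the digit $1$ in position $j$, so the digit condition fails. For $r>3$, apply Theorem \ref{T:main2}(i) repeatedly, with $f_2$ the rank one form of weight $2$ and $Q$ a large power of $3$. This leaves the first three exponents unchanged.
\end{proof}

\end{document}
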